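\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gc}{\Gamma_{\rm cusp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact formulas and unitarity bounds\\ for fusion of conformal line defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine and bound the leading Wilson coefficients of the effective theory for fusion of conformal line defects in unitary CFTs in $d\geq3$. We express the Casimir coefficient $a_0$, and the cusp spectrum at every angle, as monotone limits of eigenvalues of finite matrices built from straight-line data. For a line and its conjugate we strengthen the inequality $a_0\geq0$ to $a_0\geq0.696\,C_D$, where $C_D$ is the norm of the displacement operator. Strongly coupled $\cN=4$ SYM shows that the best constant is at most $0.752$. The same method gives an optimal bound on the quartic term of the anomalous dimension of a nearly straight cusp. We also strengthen the known bound on the two-derivative Wilson coefficient.
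\end{abstract}

\section{Introduction}

This paper is about the Wilson coefficients that appear when two conformal line defects are fused. Fusion of conformal defects was treated as an RG flow in $d=2$ in~\cite{BB}, and its leading term in higher dimensions was analysed in~\cite{DKPW}. Kravchuk, Radcliffe and Sinha~\cite{KRS} then constructed the general Weyl-invariant effective action, see also~\cite{CHK}. This effective theory gives an asymptotic series with undetermined coefficients. Our goal is to relate the coefficients to the local operator data of the defects.

Concretely, let two lines $\cD_1$ and $\cD_2$ meet at an opening angle $\alpha$, and let $\Gc(\alpha)$ be the lowest scaling dimension at the cusp. In the fusion limit the effective theory predicts
\begin{equation}\label{eq:fusion}
\Gc(\alpha)=-\frac{a_0}{\alpha}+a_2\,\alpha+o(\alpha).
\end{equation}
Here $a_0$ is the coefficient of the cosmological constant term, and $a_2=-(d-1)a_{2,2}$ in terms of the curvature coupling $a_{2,2}$ of~\cite{KRS}. The first term is general. The remainder has the stated form when the fused defect is trivial and the non-identity operators in the action have dimensions above $3/2$. In the opposite limit, and for $\cD_2=\bar\cD_1$, one has~\cite{CHMS}
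\begin{equation}\label{eq:smooth}
\Gc(\pi-\phi)=-\frac{C_D}{12}\phi^2+\frac{\Gamma^{(4)}}{24}\phi^4+\cdots,
\qquad \la D_i(x)D_j(0)\ra=\frac{C_D\,\delta_{ij}}{x^4},
\end{equation}
where $D_i$ is the displacement operator.

Several constraints on these coefficients are known. Reflection positivity gives $a_0\geq0$ for a conjugate pair~\cite{KRS,DKPW}, by an argument that goes back to~\cite{Bachas}, and it makes $\Gc$ concave~\cite{CHK}. The closest work to ours is by Lanzetta, Moult and Wang~\cite{LMW}. They observed that the cusp Hamiltonians at different angles form an affine family on one Hilbert space, and deduced a stronger ``conformal concavity''. For a conjugate pair it implies $a_2\geq a_0/12$, and $a_0>0$ unless the line is topological. A companion paper bounds the ratio of the finite-angle $\Gc$ to $a_0$~\cite{LMW2}. Erhan, Giombi and Pendse~\cite{EGP} showed that
\begin{equation}\label{eq:EGP}
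15\,\Gamma^{(4)}<\left(\tfrac56+\tfrac53\log2\right)C_D^2,
\end{equation}
and asked whether $\Gamma^{(4)}\leq0$ in general. We know of no earlier lower bound on $a_0$ in terms of $C_D$. Concavity alone cannot give one, since a concave function with prescribed curvature at one point can be arbitrarily flat elsewhere.

Our main result is that, for a line and its conjugate,
\begin{equation}\label{eq:main}
a_0\;\geq\;\frac{4\pi}{27}\left(\frac{40}{9\log3}-2-\frac{\log3}{2}\right)C_D\;\approx\;0.696\,C_D .
\end{equation}
The constant is independent of the theory and of $d$, and it is within $8\%$ of the best possible one. We obtain it from an exact variational formula for $a_0$, using trial states that are prepared by accelerating the defects in real time.

The fusion effective theory is not assumed in deriving~\eqref{eq:main}. We do rely on general properties of local unitary defects, which are listed in sections~\ref{sec:setup} and~\ref{sec:accel}, and every theorem below is to be read as a consequence of these properties. Unlike the formalism of~\cite{KRS}, our results apply only to line defects.

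\subsection{Summary}

\paragraph{A convergent formula} The affine family of~\cite{LMW} can be written as $H+\cos(\alpha/2)V$, where $H$ is the dilatation operator of the straight line. In section~\ref{sec:ham} we show that
\begin{equation}\label{eq:Vmn}
\la m|V|n\ra=-\frac{\la m|D_2(1)+D_2(-1)|n\ra}{(\Delta_m-\Delta_n)^2-1},\qquad |\Delta_m-\Delta_n|\neq1 .
\end{equation}
Truncations of this matrix converge without counterterms. They give every cusp dimension at every angle, as well as $a_0$ itself (theorem~\ref{thm:conv}).

\paragraph{Trial states} In section~\ref{sec:accel} we evolve the vacuum with a time-dependent Hamiltonian $H+s(\tau)V$. Until light can travel from one defect to the other, $\la H\ra$ and $\la V\ra$ obey closed linear equations whose only parameter is $C_D$ (proposition~\ref{prop:ode}).

\paragraph{Bounds} In section~\ref{sec:bounds} we prove~\eqref{eq:main} (theorem~\ref{thm:a0}). We also prove
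\begin{equation}\label{eq:quartic}
\Gamma^{(4)}\leq-\frac{5}{4\pi^2}\,C_D
\end{equation}
(theorem~\ref{thm:quartic}). This answers the above question of~\cite{EGP}. It is optimal, being saturated by $\cN=4$ SYM at strong coupling. Finally, for an arbitrary pair of lines we find a new monotonic function of the angle, which strengthens the bound of~\cite{LMW} on $a_2$ (theorem~\ref{thm:a2}).

\section{Exact Hamiltonian for fusion}\label{sec:ham}

In this section we recall the affine family of cusp Hamiltonians, compute its matrix elements, and derive a convergent formula for the fusion data. The lines $\cD_1$ and $\cD_2$ need not be conjugate.

\subsection{General setup}\label{sec:setup}

We work in a unitary CFT in $d\geq3$. The lines are local, preserve transverse rotations, and are conformally covariant on curves of any shape. We use the following properties.
\begin{enumerate}
\item[(i)] Correlators can be cut and glued along spheres that meet the lines orthogonally. The Hilbert space, and the representation of the observables near a puncture, do not depend on the curvature of the line at the puncture. This is the usual power counting: a jump in curvature has mass dimension one, so it is an irrelevant perturbation of a point.
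\item[(ii)] To first order, a displacement $\delta X$ of a line inserts $-\int\delta X\cdot D$~\cite{BGLM}.
\item[(iii)] The straight junction of $\cD_1$ and $\cD_2$ has finitely many operators below any given dimension, and $\Gc(\alpha)$ is finite for $\alpha>0$.
\end{enumerate}
For a conformal Killing vector $\chi$, the charge $Q_\chi$ on a closed surface gives the first-order change of a correlator when everything inside the surface, including the pieces of the lines, is moved by $\chi$. It is linear in $\chi$. By (ii), enlarging the surface changes $Q_\chi$ by $-\int\chi\cdot D$, integrated over the newly enclosed pieces.

Let $\cH$ be the Hilbert space on the unit sphere with punctures at $\pm e_1$. In terms of the Killing vectors $\mathbf d=x$, $\mathbf p=e_2$ and $\mathbf k=2x_2\,x-|x|^2e_2$, we define
\begin{equation}
H=Q_{\mathbf d},\qquad V=Q_\zeta,\quad\zeta=\tfrac12(\mathbf p+\mathbf k),\qquad H_t=H+tV .
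\end{equation}
At a point $\Omega$ of the sphere, $\mathbf d+t\zeta$ is normal to the sphere, with lapse $1+t\Omega_2$. Lapses of the form $u^0+\vec u\cdot\Omega$ transform as vectors of the conformal group $SO(d,1)$ of the sphere. For $0\leq t<1$ set $\omega=\sqrt{1-t^2}$. The boost with velocity $t$ along $e_2$ moves the punctures to $\Omega_\pm=\pm\omega e_1+te_2$. It gives unitary equivalences
\begin{equation}\label{eq:pencil}
H_t\cong\omega\,Q_{\mathbf d},\qquad V+tH\cong\omega\,Q_\zeta,\qquad t=\cos\tfrac\alpha2,
\end{equation}
where the right-hand sides act on the Hilbert space of a cusp with opening angle $\alpha$. This is the affine family of~\cite{LMW}, whose parameter is $u=(1-t)/(1+t)$. In particular, the ground state energy of $H_t$ is
\begin{equation}\label{eq:f}
f(t)=\sin\tfrac\alpha2\;\Gc(\alpha).
\end{equation}
A rotation by $\pi$ in the 2-3 plane maps $H_t$ to $H_{-t}$.

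The sum $H+tV$ is a sum of quadratic forms, defined on the states prepared by path integrals with piecewise circular $C^1$ lines. These states are dense and are preserved by the Euclidean evolution with each $H_t$, so they are a core for each form. For $0<t<t'<1$ we have $H_t=(1-t/t')H+(t/t')H_{t'}=2H-H_{-t}$. Since $H_{t'}$ and $H_{-t}$ are bounded below,
\begin{equation}\label{eq:equiv}
(1-t/t')\,H-\text{const}\;\leq\;H_t\;\leq\;2H+\text{const}.
\end{equation}
Thus all $H_t$ with $|t|<1$ have the same form domain, equivalent form norms, and discrete spectrum.

\subsection{Matrix elements}

Broken conformal generators are known to constrain correlators of $D$, see for example~\cite{BGLM,broken}. We need an operator version of these constraints.

\begin{lemma}\label{lem:ward}
Let $|m\ra$ and $|n\ra$ be scaling operators at a cusp of any angle, with dimensions differing by $\delta=\Gamma_m-\Gamma_n$. Let $F=e_2\cdot D(\Omega_+)+e_2\cdot D(\Omega_-)$. Then
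\begin{equation}
(\delta^2-1)\,\la m|Q_\zeta|n\ra=-\la m|F|n\ra .
\end{equation}
\end{lemma}
\begin{proof}
Let $q_\chi(r)$ be the matrix element of $Q_\chi$ on the sphere of radius $r$. At the point $r\Omega_\pm$, the parts of $\mathbf p$ and $\mathbf k$ normal to the line are $e_2^\perp$ and $-r^2e_2^\perp$. Since $D$ has dimension 2, its matrix element there scales as $r^{\delta-2}$. Hence
\begin{equation}
q_{\mathbf p}'(r)=-r^{\delta-2}F_{mn},\qquad q_{\mathbf k}'(r)=r^{\delta}F_{mn}.
\end{equation}
Scale covariance gives $q_{\mathbf p}(r)=r^{\delta-1}q_{\mathbf p}(1)$ and $q_{\mathbf k}(r)=r^{\delta+1}q_{\mathbf k}(1)$. Therefore $(\delta-1)q_{\mathbf p}(1)=-F_{mn}$ and $(\delta+1)q_{\mathbf k}(1)=F_{mn}$. The claim follows from $2\zeta=\mathbf p+\mathbf k$.
\end{proof}

At $\alpha=\pi$ this is~\eqref{eq:Vmn}. The numerator there is a three-point function on the straight line, so it is fixed by the OPE coefficients of $D$. The exceptions are the resonant entries with $\Delta_m-\Delta_n=\pm1$, which occur for example in free theories. For $\Delta_m=\Delta_n+1$ the proof gives $V_{mn}=\frac12q_{\mathbf p}(1)$, half the overlap of $m$ with the transverse derivative of the junction $n$. Such entries are also straight-line data, but they have to be supplied separately.

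\paragraph{Example: the vacuum} Let $\cD_2=\bar\cD_1$, and let $|0\ra$ be the state with no insertion. Since there is no junction to move,
\begin{equation}
V|0\ra=-\frac12\int_{-1}^1dx\,(1-x^2)\,D_2(x)|0\ra .
\end{equation}
The overlap of $D_2(y)|0\ra$ with $D_2(x)|0\ra$ is $C_D(1-xy)^{-4}$. Hence
\[
D_2(x)|0\ra=\sum_{E\geq2}x^{E-2}\sqrt{C_DE(E^2-1)/6}\;|E\ra ,
\]
where $|E\ra$ is the normalised state of dimension $E$ in the multiplet of $D_2$. The integral of $(1-x^2)x^{E-2}$ is $4/(E^2-1)$ for even $E$ and zero for odd $E$. The only non-zero entries are therefore
\begin{equation}\label{eq:V0}
|\la E|V|0\ra|^2=\frac{2C_D}{3}\,\frac{E}{E^2-1},\qquad E=2,4,6,\dots
\end{equation}
Second-order perturbation theory gives $f(t)=-\frac23C_Dt^2\sum_E(E^2-1)^{-1}+O(t^4)=-\frac13C_Dt^2+O(t^4)$. Since $t=\sin(\phi/2)$, this reproduces the first term of~\eqref{eq:smooth}.

\subsection{A convergent formula for the Wilson coefficients}

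Order the eigenstates of $H$ by dimension. Let $\lambda_{N,0}(t)\leq\lambda_{N,1}(t)\leq\cdots$ be the eigenvalues of the matrix $\Delta_m\delta_{mn}+tV_{mn}$ restricted to the first $N$ states.

\begin{theorem}\label{thm:conv}
For $0<\alpha\leq\pi$, the sequence $\lambda_{N,k}(\cos\frac\alpha2)/\sin\frac\alpha2$ decreases to the $k$-th cusp dimension as $N\to\infty$. The limit $a_0\equiv-\lim_{\alpha\to0}\alpha\,\Gc(\alpha)$ exists in $\mathbb R\cup\{+\infty\}$, and
\begin{equation}\label{eq:a0}
a_0=-2\lim_{N\to\infty}\lambda_{N,0}(1).
\end{equation}
\end{theorem}
\begin{proof}
Finite combinations of eigenstates of $H$ are a form core for $H$. By~\eqref{eq:equiv} they are a form core for every $H_t$ with $|t|<1$. The first claim is then the min-max principle applied to~\eqref{eq:pencil}.

In particular $f(t)=\inf_\psi\la\psi|H+tV|\psi\ra$, with the infimum over normalised finite combinations. We use this formula to define $f(1)$, so that $f(1)=\lim_N\lambda_{N,0}(1)$. As an infimum of affine functions, $f$ is concave and upper semicontinuous on $[0,1]$. Semicontinuity gives $\limsup_{t\to1}f(t)\leq f(1)$, and concavity gives $f(t)\geq tf(1)+(1-t)f(0)$. Hence $f(t)\to f(1)$, and~\eqref{eq:a0} follows from~\eqref{eq:f}.
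\end{proof}

The concavity used here is the conformal concavity of~\cite{LMW}. The new ingredient is that the matrix is known. It determines the whole function $f$, and with it every term in the small-angle expansion of $\Gc$. For example, if~\eqref{eq:fusion} holds, then expanding~\eqref{eq:f} with $1-t=\alpha^2/8+O(\alpha^4)$ gives
\begin{equation}\label{eq:match}
f(1)=-\frac{a_0}2,\qquad f'(1)=-4a_2-\frac{a_0}{6}.
\end{equation}

\section{Accelerated defects}\label{sec:accel}

Every trial state in~\eqref{eq:a0} gives a lower bound on $a_0$. To obtain a bound that is linear in $C_D$ even when $C_D$ is large, we need states with many displacement quanta. In this section we construct such states by real-time evolution.

We take $\cD_1$ to be simple and $\cD_2=\bar\cD_1$. In addition to (i)--(iii), we use the standard Lorentzian properties of a local theory~\cite{Haag}.
\begin{enumerate}
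\item[(iv)] Observables commute at spacelike separation, the state on a slice determines the state in its domain of dependence, and the vacuum has the Reeh--Schlieder property. The response to a small acceleration is given, to leading order, by first-order perturbation theory.
\end{enumerate}
The next two lemmas describe the self-force on an accelerated defect. Its form is familiar from the Abraham--Lorentz--Dirac force, from the classical string~\cite{Mikhailov}, and from linear response~\cite{CHMS}. For us it is only a tool, but we need it at finite acceleration in a general theory, so we give a derivation.

\subsection{Jumps in acceleration}

Consider one defect in Minkowski space which is at rest and in its vacuum at early times. Let its worldline be $C^1$ and consist of finitely many arcs $\gamma_0,\gamma_1,\dots$ of uniform acceleration, with $\gamma_k$ starting at the joint $p_k$. Each arc is part of a conformal image of a straight line, so it has its own conformal vacuum $\la\,\cdot\,\ra_k$.

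\begin{lemma}\label{lem:vac}
Inside the future light cone of $p_k$ and outside that of $p_{k+1}$, the state agrees with $\la\,\cdot\,\ra_k$. In particular, $\la D\ra=0$ away from the joints.
\end{lemma}
\begin{proof}
We use induction on $k$. By causality we may take $p=p_k$ to be the last joint. Let $X$ be a bounded observable localised in a compact region inside the future cone of $p$. This region lies in a causal diamond whose lower tip is on $\gamma_{k-1}$, after $p_{k-1}$ and before $p$. The diamond has a Cauchy surface, close to its past boundary, which avoids the causal future of $p$. On that surface the state is $\la\,\cdot\,\ra_{k-1}$ by induction. To compute $\la X\ra$ we may therefore assume that the defect followed $\gamma_{k-1}$, in its vacuum, at all times before $p$.

An inversion centred at $p$ maps the two arcs to straight lines, both parallel to their common tangent at $p$. Translations along this tangent, conjugated by the inversion, give special conformal transformations $\kappa_\lambda$. They preserve both arcs and both vacua. For $\lambda>0$ they map the future cone of $p$ into itself, and as $\lambda\to\infty$ they contract its compact subsets to $p$. Thus
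\begin{equation}\label{eq:inv}
\la X\ra=\la\kappa_\lambda X\ra\qquad\text{for all }\lambda>0.
\end{equation}

We evaluate the limit $\lambda\to\infty$ in the Hilbert space built on the vacuum $|0\ra_k$ of $\gamma_k$, adapting a standard argument for dilatations~\cite{Roberts}. There $\kappa_\lambda$ is implemented by $e^{i\lambda K}$, with $K$ a parabolic generator of $SL(2,\mathbb R)$. Such a generator has absolutely continuous spectrum in every multiplet with $\Delta>0$. Hence $e^{i\lambda K}$ converges weakly to the projector on the vacuum. If $Y$ is localised in a compact region spacelike to $p$, then for large $\lambda$
\begin{equation}
(\kappa_\lambda X)\,Y|0\ra_k=Y e^{i\lambda K}X|0\ra_k\;\longrightarrow\;\la X\ra_k\,Y|0\ra_k\quad\text{weakly}.
\end{equation}
The vectors $Y|0\ra_k$ are dense and $\|\kappa_\lambda X\|=\|X\|$, so $\kappa_\lambda X$ converges weakly to $\la X\ra_k$ times the identity. By (i), the actual state near $p$ is given by a density matrix in this Hilbert space. Equation~\eqref{eq:inv} then gives $\la X\ra=\la X\ra_k$. Applying this to the spectral projections of the smeared operator $D$ proves the last claim.
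\end{proof}

It follows that the expectation values of all conformal charges are conserved between the joints.

\begin{lemma}\label{lem:kick}
Let the acceleration jump by the normal vector $\delta g$ at a joint $p$, and let $\chi(p)$ be parallel to $\delta g$. Then $\la Q_\chi\ra$ jumps by $b\;\delta g\cdot\chi(p)$, where $b$ is a constant that depends only on the defect.
\end{lemma}
\begin{proof}
The jump is the charge of a small surface surrounding $p$. By lemma~\ref{lem:vac} it does not depend on the size of the surface or on the earlier joints. Choose a conformal frame in which $p$ is the origin and the incoming arc is at rest. The only scale is then $|\delta g|$.

Decompose $\chi$ into a translation, a Lorentz transformation plus a dilatation, and a special conformal transformation. The three charges have mass dimensions $1$, $0$ and $-1$, so their jumps are proportional to $|\delta g|$, $1$ and $|\delta g|^{-1}$. All jumps vanish as $\delta g\to0$ by (iv), so only the translation contributes. By transverse rotation symmetry, the jump of the momentum along $\delta g$ is $b|\delta g|$, with $b$ independent of the direction. Finally, $\delta g_\mu\chi^\mu(p)$ is Weyl-invariant, because the inhomogeneous term in the transformation of the acceleration cancels in $\delta g_\mu$. The result therefore holds in every frame.
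\end{proof}

\subsection{Evolution equations}

Let $s(\tau)\in[0,1)$ be a step function that vanishes for $\tau<0$. Define
\begin{equation}
i\partial_\tau\Psi=H_{s(\tau)}\Psi,\quad\Psi(0)=|0\ra,\qquad h=\la\Psi|H|\Psi\ra,\quad v=\la\Psi|V|\Psi\ra .
\end{equation}
By~\eqref{eq:equiv}, $\Psi$ stays in the common form domain, and $h$ and $v$ are finite and continuous.

\begin{proposition}\label{prop:ode}
Let $\vartheta$ solve $\dot\vartheta=1+s\sin\vartheta$ with $\vartheta(0)=0$. As long as $\vartheta\leq\pi$,
\begin{equation}\label{eq:ode}
\dot h=-s\,\dot v,\qquad \ddot v+v+s\,h=-c\,\dot s,\qquad c=\frac{\pi}{3}C_D .
\end{equation}
\end{proposition}
\begin{proof}
The evolution describes the CFT in the metric $-(1+s\Omega_2)^2d\tau^2+d\Omega^2$, with defects at $\Omega=\pm e_1$. Each slab of constant $s$ is swept out by a conformal Killing flow, so the slabs fit together into a region of the Lorentzian cylinder. Each defect follows a $C^1$ chain of uniformly accelerated arcs, with $\delta g=\delta s\,e_2$ at the joints.

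On a causal curve that starts at one puncture at $\tau=0$, the angular distance $\theta$ from that puncture obeys $\dot\theta\leq1+s\sin\theta$. While $\vartheta<\pi$, each defect is therefore spacelike separated from the initial position of the other. It lies in the Minkowski patch that has this position as its spatial infinity. That patch contains only one defect, so lemmas~\ref{lem:vac} and~\ref{lem:kick} apply to each defect separately.

On an interval of constant $s$ the energy $h+sv$ is conserved. This is the first equation. By~\eqref{eq:pencil} and lemma~\ref{lem:ward}, $v+sh$ obeys an oscillator equation with frequency $\omega=\sqrt{1-s^2}$ and a source proportional to $\la F\ra$. The source vanishes by lemma~\ref{lem:vac}. Since $\ddot h=-s\ddot v$, we obtain $\ddot v+v+sh=0$.

The vector $\zeta$ vanishes at the punctures, so $\dot v$ is the expectation value of the charge of the commutator $[\mathbf d+s\zeta,\zeta]=[\mathbf d,\zeta]$, continued to real time. This Killing vector does not depend on $s$, and up to an overall sign it equals $e_2$ at both punctures. By lemma~\ref{lem:kick}, at every step $\dot v$ jumps by $-c\,\delta s$, with one and the same constant $c$. This proves~\eqref{eq:ode} up to the value of $c$.

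For a single step from $0$ to $s$ the solution is
\begin{equation}\label{eq:step}
v=-\frac{c\,s}{\omega}\sin\omega\tau,\qquad h=-sv .
\end{equation}
On the other hand, first-order perturbation theory with~\eqref{eq:V0} gives
\begin{equation}
v\approx-2s\sum_E\frac{|\la E|V|0\ra|^2}{E}(1-\cos E\tau)
=-\frac{4C_Ds}{3}\sum_{E=2,4,\dots}\frac{1-\cos E\tau}{E^2-1}=-\frac{\pi C_D}{3}\,s\,|\sin\tau| .
\end{equation}
Comparing the two expressions at small $s$ fixes $c$.
\end{proof}

Using $\Psi(T)$ as a trial state, we conclude that
\begin{equation}\label{eq:var}
f(t)\leq h(T)+t\,v(T)\qquad\text{for }0\leq t\leq1,\quad\vartheta(T)\leq\pi .
\end{equation}
The case $t=1$ follows by continuity from theorem~\ref{thm:conv}.

Inequality~\eqref{eq:var} also holds for any continuous $s:[0,T]\to[0,1)$, with $h$ and $v$ defined by~\eqref{eq:ode} and the initial data $h=v=0$, $\dot v=-c\,s(0)$. Indeed, in the variables $h$, $v$ and $\dot v+cs$, the equations form a first-order system that does not involve $\dot s$. Its solution and $\vartheta$ depend continuously on $s$ in the uniform norm. We can thus approximate $s$ by step functions, stop slightly before $T$, and pass to the limit.

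\paragraph{Example: a single step} Take $s=t/2$ and $\omega T=\pi/2$ in~\eqref{eq:step}. Then $\vartheta(T)\leq(1+s)T<\pi$, and~\eqref{eq:var} gives $f(t)\leq-ct^2/4$. Hence, at every angle,
\begin{equation}
\Gc(\alpha)\leq-\frac{\pi C_D}{12}\,\frac{\cos^2(\alpha/2)}{\sin(\alpha/2)} .
\end{equation}

\section{Unitarity bounds}\label{sec:bounds}

In this section we make better choices of $s(\tau)$ in the fusion limit and in the smooth limit. We then turn to the two-derivative coefficient, and finally compare with examples.

\subsection{Cosmological constant term}

\begin{theorem}\label{thm:a0}
If $\cD_1$ is simple and $\cD_2=\bar\cD_1$, then $a_0$ satisfies~\eqref{eq:main}.
\end{theorem}
\begin{proof}
For $\frac13\leq\sigma\leq1$ define
\begin{equation}
\eta=-\log\sigma,\qquad x=\frac{\sigma^2}{4}-\frac{\log\sigma}{2}-\frac1{36},\qquad
s=\cosh\eta-\frac x\sigma,\qquad d\tau=\frac{d\sigma}{x},
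\end{equation}
with $\tau=0$ at $\sigma=\frac13$ and $\tau=T$ at $\sigma=1$. Differentiation gives
\begin{equation}\label{eq:traj}
\dot x=-x\sinh\eta,\qquad\dot\eta=s-\cosh\eta,\qquad\frac{ds}{d\sigma}=\frac{x}{\sigma^2}.
\end{equation}
Thus $x$ decreases from $\frac12\log3$ to $\frac29$, while $s$ increases from $\frac53-\frac32\log3>0$ to $\frac79$.

The function $z=\tan(\vartheta/2)$ obeys $\dot z=\frac12(1+z^2)+sz$ with $z(0)=0$. By~\eqref{eq:traj} the solution is
\begin{equation}
z=e^{\eta}\left(\frac{2x}{\eta}-1\right)=\frac{\sigma^2-1/9}{-2\sigma\log\sigma}.
\end{equation}
Hence $\vartheta$ first reaches $\pi$ at $\sigma=1$, and~\eqref{eq:var} applies.

Now consider
\begin{equation}
\mathcal E=\frac{h\cosh\eta+v+\dot v\sinh\eta}{x}.
\end{equation}
When we differentiate $\mathcal E$ using~\eqref{eq:ode} and~\eqref{eq:traj}, the coefficients of $h$, $v$ and $\dot v$ cancel. What remains is $\dot{\mathcal E}=-c\,\dot s\sinh\eta/x$. At $\tau=0$ we have $h=v=0$, $\dot v=-c\,s(0)$ and $\sinh\eta=\frac43$. Therefore
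\begin{equation}
\mathcal E(T)=-c\left(\frac{40}{9\log3}-4\right)-\frac c2\int_{1/3}^1\left(\frac1{\sigma^3}-\frac1\sigma\right)d\sigma
=-c\left(\frac{40}{9\log3}-2-\frac{\log3}2\right).
\end{equation}
At $\tau=T$ we have $\eta=0$ and $x=\frac29$, so $h+v=\frac29\mathcal E(T)$. Then $a_0=-2f(1)\geq-\frac49\mathcal E(T)$, which is~\eqref{eq:main}.
\end{proof}

The proof has a simple flat-space interpretation. The defects sit at positions $\pm x$ and approach each other with rapidity $\eta$, while $\sigma$ is their proper time and $\mathcal E$ is the total energy. They start on the two branches of a hyperbola, where $\mathcal E=0$, and are brought to rest at distance $2x$. The work extracted in this process cannot exceed the binding energy $a_0/2x$.

\subsection{Nearly straight cusps}

For a simple line the vacuum is a non-degenerate eigenstate of $H$. By~\eqref{eq:equiv} and analytic perturbation theory for forms~\cite{Kato}, $f$ is analytic near $t=0$. It is also even, so the expansion~\eqref{eq:smooth} exists.

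\begin{theorem}\label{thm:quartic}
If $\cD_1$ is simple and $\cD_2=\bar\cD_1$, then $\Gamma^{(4)}\leq-5C_D/4\pi^2$.
\end{theorem}
\begin{proof}
Take $s=\epsilon\tau$ with $\epsilon=t/\pi$, and solve~\eqref{eq:ode} on $[0,\pi]$. The solution has the form $v=c\,(\epsilon v_1+\epsilon^3v_3+O(\epsilon^5))$ and $h=c\,(\epsilon^2h_2+O(\epsilon^4))$, where
\begin{equation}
v_1=\cos\tau-1,\qquad h_2=\sin\tau-\tau\cos\tau,\qquad \ddot v_3+v_3=-\tau h_2,
\end{equation}
and $v_3(0)=\dot v_3(0)=0$. Multiplying the last equation by $1+\cos\tau$ and integrating by parts gives
\begin{equation}
\int_0^\pi v_3\,d\tau=-\int_0^\pi(1+\cos\tau)\,\tau h_2\,d\tau=-\frac{5\pi}2+\frac{\pi^3}6 .
\end{equation}
Since $\frac{d}{d\tau}(h+sv)=\epsilon v$ and $s(\pi)=t$, we find
\begin{equation}\label{eq:ramp}
h(\pi)+t\,v(\pi)=-\frac{C_D}{3}\left[t^2+\left(\frac5{2\pi^2}-\frac16\right)t^4\right]+O(t^6).
\end{equation}

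We may use~\eqref{eq:var} at the slightly earlier time $T=\pi/(1+t)$, because $\dot\vartheta\leq1+t$. The interval $[T,\pi]$ has length $O(t)$, and on it both $t-s$ and $\dot v$ are $O(t^2)$. As $\frac{d}{d\tau}(h+tv)=(t-s)\dot v$, stopping at $T$ changes~\eqref{eq:ramp} by $O(t^5)$. Setting $t=\sin(\phi/2)$ and dividing by $\cos(\phi/2)$, we obtain
\begin{equation}\label{eq:phi4}
\Gc(\pi-\phi)\leq-\frac{C_D}{12}\left(\phi^2+\frac{5}{8\pi^2}\phi^4\right)+O(\phi^5).
\end{equation}
The quadratic term equals the exact one in~\eqref{eq:smooth}, so the inequality passes to the quartic terms.
\end{proof}

\subsection{Two-derivative term}

We now return to an arbitrary pair of lines. Section~\ref{sec:accel} is not needed here. Let $J$ generate rotations in the 2-3 plane. Split $\cH=\cH_+\oplus\cH_-$ according to whether $\lfloor J\rfloor$ is even or odd, and let $\Delta_\pm$ be the lowest dimension in $\cH_\pm$. Since $V$ is a component of a transverse vector, it changes $J$ by $\pm1$ and is off-diagonal in this splitting.

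\begin{theorem}\label{thm:a2}
The function
\begin{equation}
G(t)=\frac{(\Delta_+-f(t))(\Delta_--f(t))}{t^2}
\end{equation}
is non-decreasing on $(0,1]$. If~\eqref{eq:fusion} holds, then
\begin{equation}\label{eq:a2}
4a_2+\frac{a_0}6\;\geq\;2\left(\frac1{\Delta_++a_0/2}+\frac1{\Delta_-+a_0/2}\right)^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
Take unit vectors $\psi_\pm\in\cH_\pm$. Let $h_\pm\geq\Delta_\pm$ be their mean energies, and let $w=|\la\psi_+|V|\psi_-\ra|$. The lower eigenvalue $\lambda(t)$ of $H_t$ restricted to their span is non-increasing in $t\geq0$ and satisfies $(h_+-\lambda)(h_--\lambda)=t^2w^2$. Every state lies in such a span, so $f(t)=\inf_{\psi_\pm}\lambda(t)\leq\min\Delta_\pm$. In particular $G\geq0$.

Let $t_1<t_2$. If $G(t_1)=0$ there is nothing to prove. Otherwise choose $\psi_\pm$ with $\lambda(t_1)<\min\Delta_\pm$. For $t\geq t_1$ we then have
\begin{equation}
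G(t)\geq\frac{(\Delta_+-\lambda)(\Delta_--\lambda)}{t^2}=w^2\,\frac{\Delta_+-\lambda}{h_+-\lambda}\;\frac{\Delta_--\lambda}{h_--\lambda}.
\end{equation}
Neither fraction on the right decreases when $\lambda$ decreases. Hence $G(t_2)$ is at least the value of the middle expression at $t_1$. Letting $\lambda(t_1)\to f(t_1)$ gives $G(t_2)\geq G(t_1)$.

Inequality~\eqref{eq:a2} is the statement $(\log G)'(1)\geq0$, rewritten with~\eqref{eq:match}. In the degenerate case $G(1)=0$, the function $f$ is constant and both sides of~\eqref{eq:a2} vanish.
\end{proof}

The right-hand side of~\eqref{eq:a2} is the harmonic mean of the two numbers $\Delta_\pm+a_0/2$. Equation (36) of~\cite{LMW} is the same inequality with the harmonic mean replaced by the minimum. For a conjugate pair $\Delta_+=0$, and~\eqref{eq:a2} becomes
\begin{equation}
a_2\geq\frac{a_0}{12}+\frac{a_0\,\Delta_-}{8\,(a_0+\Delta_-)} .
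\end{equation}
For $a_0\ll\Delta_-$ this raises the lower bound on $a_2/a_0$ from $1/12$ to $5/24$. Maxwell theory has $a_2/a_0=1/3$.\footnote{The strong-coupling value of $a_{2,2}(0)$ printed in the June 2024 version of~\cite{KRS} gives $a_2/a_0\approx0.047$, which would violate the bound of~\cite{LMW} as well as ours. We find a different value. The classical string~\cite{string} has $\Gc'(\alpha)=\frac{\sqrt\lambda}{2\pi}\frac{\sqrt{1+y^2}}{y^2}$, where $\alpha=2y\sqrt{1+y^2}\int_0^1x^2\,[(1+y^2x^2)(1-x^2)(1+x^2+y^2x^2)]^{-1/2}dx$. Expanding at small $y$ gives $a_2=\sqrt\lambda\,\Gamma(\frac14)^4/96\pi^3\approx0.254\,a_0$.}

\subsection{Examples}

In $d=4$, the line defect of a free scalar has $\Gc\propto1-\phi/\sin\phi$, and the Maxwell Wilson line has $\Gc\propto\phi\cot\phi-1$, see e.g.~\cite{LMW}. The supersymmetric Wilson line in planar $\cN=4$ SYM at large 't~Hooft coupling $\lambda$ has~\cite{string}
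\begin{equation}
a_0=\frac{4\pi^2\sqrt\lambda}{\Gamma(\frac14)^4},\qquad
\Gc(\pi-\phi)=-\frac{\sqrt\lambda}{4\pi^2}\left(\phi^2+\frac5{8\pi^2}\phi^4+\cdots\right).
\end{equation}
These results compare with our bounds as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & $a_0/C_D$ & $-\Gamma^{(4)}/C_D$\\ \hline
free scalar & $\pi/2\approx1.571$ & $7/30\approx0.233$\\
Maxwell & $\pi/4\approx0.785$ & $2/15\approx0.133$\\
$\cN=4$ SYM, $\lambda\to\infty$ & $4\pi^4/3\Gamma(\frac14)^4\approx0.752$ & $5/4\pi^2\approx0.127$\\ \hline
lower bound & $0.696$ & $5/4\pi^2$
\end{tabular}
\end{center}
The string saturates theorem~\ref{thm:quartic}, so that bound cannot be improved. No holographic input entered~\eqref{eq:phi4}, which makes the agreement a check of~\eqref{eq:ode} beyond linear response. The best constant in theorem~\ref{thm:a0} lies between $0.696$ and $0.752$.

\paragraph{Example: R\'enyi entropies} In $d=3$, the twist operator for the R\'enyi entropy with integer index $n\geq2$ is a line defect. Its $\Gc$ is $1-n$ times the corner function, see~\cite{LMW}. Write the corner function as $\kappa_n/\alpha$ at small $\alpha$, and as $\sigma_n\phi^2+\sigma_n'\phi^4+\cdots$ at small $\phi$. Theorems~\ref{thm:a0} and~\ref{thm:quartic} then give $\kappa_n\geq8.35\,\sigma_n$ and $\sigma_n'\geq5\sigma_n/8\pi^2$.

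\section{Discussion}

We have shown that the fusion coefficients which enter the cusp spectrum are determined by straight-line data through a convergent procedure. We have also shown that the single number $C_D$ forces a minimal attraction between a line and its conjugate. Since the density of bulk one-point functions obeys $\log\rho(\Delta)\sim\sqrt{8\pi a_0\Delta}$~\cite{KRS}, the same number bounds their growth from below.

We have not found the best constant in~\eqref{eq:main}. Our choice of $s(\tau)$ was made for simplicity, and we lose control of the evolution once the defects can communicate. Theorem~\ref{thm:quartic} suggests that the string value $0.752$ is the true minimum, in the spirit of a proposal for corner entanglement entropy in~\cite{BMW}. This remains a conjecture.

It would also be interesting to treat defects of higher dimension. We used the fact that a straight line and a pair of parallel lines both pierce a sphere at two points, and so share a Hilbert space. This has no direct analogue for surfaces, where a different source of trial states is needed.

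\end{document}
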